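# A modular form of weight one with coefficients in the Arakelov class group

Claude

*Autonomous unpublished manuscript*

**Introduction.**

In this paper we prove that the special cycles on the moduli scheme of elliptic curves with complex multiplication are the coefficients of a modular form of weight one in the Arakelov class group itself, with no loss of torsion. We also determine exactly which multiples of their generating series have this property.

Let $k\subset\mathbb C$ be an imaginary quadratic field of discriminant $D<-4$, with ring of integers $\mathcal O$, class number $h$ and Hilbert class field $H$. The moduli scheme in question is $M=\operatorname{Spec}\mathcal O_H$. When $-D$ is prime, Kudla, Rapoport and Yang [**15**] define Arakelov divisors $Z(t)$ on $M$ for $t\ne0$. They prove that the degrees are the nonconstant Fourier coefficients of a form $\phi$, the central derivative of an incoherent Eisenstein series. They leave open the definition of $Z(0)$, and the meaning of the series formed from the classes in the Arakelov class group $\operatorname{Pic}_c(M)$. These classes carry much more information than their degrees, since the kernel of the degree is an extension of $Cl(H)$ by a real torus of dimension $h-1$. (For $D=-3,-4$ this kernel is trivial.)

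We use vector valued forms, indexed by $A=\mathfrak d^{-1}/\mathcal O$, where $\mathfrak d=\sqrt D\,\mathcal O$. Let $\rho$ be the representation of $SL_2(\mathbb Z)$ under which the series $\sum_{a\in\mu+\mathcal O}q^{|a|^2}$, $\mu\in A$, transform in weight one. A form $Y$ of weight one and type $\rho$ or $\bar\rho$ satisfies $Y_\mu=Y_{-\mu}$. For any vector with this symmetry, and $\mu\in A/\pm$, put

$$(0.1)\qquad Y^\flat_\mu=\begin{cases}Y_\mu&\text{if }2\mu\ne0,\\ \frac12Y_\mu&\text{if }2\mu=0.\end{cases}$$

Let $\mathcal M$ be the group of weakly holomorphic forms of weight one and type $\rho$ with integer coefficients. Let $\mathcal M^*$ be the group of weakly holomorphic forms $g$ of weight one and type $\bar\rho$ for which $g^\flat$ has integer coefficients.

In section 1 we recall the cycles $Z(m,\mu)$, for which $Z(t,0)=Z(t)$, and we supply a constant term. The divisors $Z^\flat(m,\mu)$ still have integer multiplicities at the finite primes. Put

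$$\widehat\phi^{\,\flat}_\mu(\tau)=\sum_m\,[Z^\flat(m,\mu)]\,q^m .$$

The coefficients lie in $\operatorname{Pic}_c(M)$, and those with $m\le0$ depend on $v=\operatorname{Im}\tau$. Each archimedean place $\lambda$ of $H$ has a binary theta series $\theta_\lambda$. We fix a harmonic Maass form $G_\lambda$ of weight one and type $\bar\rho$, with real coefficients, such that $2iv\,\partial G_\lambda/\partial\bar\tau=\bar\theta_\lambda$.

Let $w$ be the number of roots of unity in $H$. Thus $w/2=\gcd(3,D)$, unless $D\equiv4\bmod 8$, in which case $w/2=2\gcd(3,D)$.

**Theorem 1.** *Let $n$ be a positive integer. There exist finitely many $g_i\in\mathcal M^*$ and $D_i\in\operatorname{Pic}_c(M)$ such that, coefficient by coefficient in $\operatorname{Pic}_c(M)$,*

$$(0.2)\qquad n\,\widehat\phi^{\,\flat}(\tau)=\sum_\lambda\,[\,nG^\flat_\lambda(\tau)\,\lambda\,]+\sum_i g_i^\flat(\tau)\,D_i,$$

*if and only if $w/2$ divides $n$. This condition remains necessary if an arbitrary class is added to the constant term.*

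When $-D$ is prime we may take $n=1$. So even half of the series of [**15**] is modular over $\mathbb Z$. Applying the degree to twice the component $\mu=0$ gives back $\phi$.

The relations behind Theorem 1 are explicit. Let $z_\lambda$ be a CM point belonging to $\lambda$, and put

$$\kappa(z)=\log\big(4\pi e^{-\gamma}(\operatorname{Im}z)^2|\eta(z)|^8\big),\qquad\kappa_\lambda=\kappa(z_\lambda),$$

where $\gamma$ is Euler's constant. For $f\in\mathcal M$ with coefficients $c_f(m,\mu)$, let $(f,\theta_\lambda)$ be the regularized Petersson product, and set

$$U_\lambda(f)=\exp\Big(-\tfrac14\big((f,\theta_\lambda)+c_f(0,0)\kappa_\lambda\big)\Big),\qquad Z^\flat(f)=\sum_{m>0}\sum_{\mu\in A/\pm}c_f(-m,\mu)Z^\flat(m,\mu).$$

We write $U(f)$ when $\lambda$ is the inclusion $\lambda_0:H\subset\mathbb C$.

**Theorem 2.** *For $f\in\mathcal M$, the number $U(f)$ lies in the maximal abelian extension $k^{\rm ab}$ of $k$. Up to a root of unity, $U(f)^{w/2}$ is an element $\alpha(f)$ of $H$, and*

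$$\operatorname{div}\alpha(f)=\tfrac w2\,Z^\flat(f),\qquad|\lambda(\alpha(f))|=U_\lambda(f)^{w/2}\quad\text{for all }\lambda.$$

*No smaller positive exponent works for all $f$.*

Next we find the exact denominator of the coefficients $a_\lambda(m,\mu)$ of the holomorphic part of $G_\lambda$.

**Theorem 3.** *For a positive integer $r$, the following are equivalent.*

*(i) The $G_\lambda$ can be chosen so that, for all $\lambda$, $m$ and $\mu$,*

$$a^\flat_\lambda(m,\mu)=\frac2r\log|\lambda(\alpha_{m,\mu})|+\tfrac12\delta_{m,0}\,\delta_{\mu,0}\,\kappa_\lambda,$$

*where $\alpha_{m,\mu}\in\mathcal O_H$ has divisor $rZ^\flat(m,\mu)$ if $m>0$, and is a unit if $m\le0$.*

*(ii) The integer $r$ is divisible by $w/2$ and kills the ideal classes of all $Z^\flat(m,\mu)$ with $m>0$.*

Finally, the torsion part of the series produces forms which do not exist in characteristic zero.

**Theorem 4.** *Suppose that $-D$ is prime. Let $Cl^+$ be the image in $Cl(H)$ of the class group of $\mathbb Q(j(\mathcal O))$, and let $\chi:Cl^+\to\mathbb Z/n$ be a homomorphism.*

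*(i) The ideal classes of the $Z^\flat(m,\mu)$ generate $Cl^+$. Hence the least $r$ in Theorem 3 is the exponent of $Cl^+$.*

*(ii) If $n$ is prime to $D$, then $\sum_{t>0}\chi(\frac12Z(t))\,q^t$ is a Katz cusp form of weight one for $\Gamma_1(|D|)$ over $\mathbb Z/n$.*

*(iii) If $n$ is odd and $\chi\ne0$, this series is not the reduction of a holomorphic form of weight one on $\Gamma_1(N)$, for any $N$.*

The degree formula of [**15**] has been extended by Kudla and Yang [**16**], and to CM fields by Andreatta, Goren, Howard and Madapusi Pera [**1**], among others. The results closest to ours are the following.

- Duke and Li [**10**] found, for prime discriminants, that coefficients like $a_\lambda(m,\mu)$ are logarithms of algebraic numbers, and they conjectured the factorization.
- Ehlen [**11**] proved the factorization for odd $D$, and deduced a new proof of the modularity of the degrees. This gives Theorem 3(i) for some $r$. As far as we know, the possible $r$ were not determined.
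- For prime discriminants and $c_f(0,0)=0$, Viazovska [**21**] writes $(f,\theta_\lambda)$ as $\log|\alpha|$ with $\alpha\in H$, and factors $\alpha$ away from $D$. In our notation this is the exponent $4$, where Theorem 2 has the exponent $1$.
- In higher dimension, Howard and Madapusi Pera [**13**] prove modularity on integral models by Borcherds' method [**3**]. Their relations hold after multiplication by a sufficiently divisible integer, so torsion is lost.

For $f=\theta_\lambda$, Theorem 2 concerns elliptic units, and its first assertion is the abelian condition of Stark [**20**]. The connection between unramified Galois deformations and nonliftable forms of weight one is known from the work of Calegari and Geraghty [**8**]. Theorem 4 writes such forms down, with no hypothesis on a residual representation.

As in [**21**] and [**11**], we express $(f,\theta_\lambda)$ through a Borcherds product on a modular curve. We do this twice. The first product (section 3) has good reduction at any prescribed prime, and gives the factorization of a power of $U(f)$. The second (section 4) has bad reduction but involves no denominators, and the unbounded denominators theorem [**7**] then places $U(f)$ itself in $k^{\rm ab}$. Kummer theory gives the exact exponent. Section 5 proves Borcherds' duality criterion over $\mathbb Z$, and section 6 treats the ideal classes.

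**Notation.** We write $\tau=u+iv$, $\mathbf e(x)=e^{2\pi ix}$, $q=\mathbf e(\tau)$ and $\beta_1(t)=\int_1^\infty e^{-ts}\,ds/s$. Complex conjugation is denoted by $\iota$. Put $z_0=(D+\sqrt D)/2$ and $j_0=j(z_0)$. The archimedean places of $H$ are identified with the embeddings $\lambda:H\to\mathbb C$ over $k$, and $j(z_\lambda)=\lambda(j_0)$. The principal Arakelov divisor of $\alpha\in H^\times$ is $\operatorname{div}\alpha-\sum_\lambda\log|\lambda\alpha|^2\,\lambda$, and $\deg\lambda=1$.

We often use McGraw's theorem [**17**]: spaces of holomorphic, and hence of weakly holomorphic, forms for a Weil representation have bases with integer coefficients. It shows, for instance, that the validity of (0.2) does not depend on the choice of the $G_\lambda$.

## §1. The special cycles.

The moduli stack of elliptic curves with CM by $\mathcal O$ is étale over $\operatorname{Spec}\mathcal O$, with coarse scheme $M$ ([**15**], Proposition 5.1 and Corollary 5.4). For a prime $\mathfrak P$ of $H$, let $W_{\mathfrak P}$ be the completion of the maximal unramified extension of $\mathcal O_{H,\mathfrak P}$. There is therefore such a curve $E_{\mathfrak P}$ over $W_{\mathfrak P}$ with invariant $j_0$. Let $B_{\mathfrak P}$ be the endomorphism ring of its special fibre. Let $B_\lambda$ be the endomorphism ring of the real torus underlying $E_\lambda=\mathbb C/(\mathbb Z+\mathbb Zz_\lambda)$. Both rings contain $\mathcal O$. For either ring $B$, and for $\mu\in A$, put

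$$V_\mu(B)=\{y\in B\otimes\mathbb Q\mid ya=\bar ay\text{ for all }a\in k,\ \ y+\mu\in B\},\qquad Q(y)=-y^2 .$$

Then $Q(y)\equiv-|\mu|^2\bmod\mathbb Z$. Since $\mathcal O$ is maximal, $|\mu|^2$ is an integer only for $\mu=0$.

For nonzero $y\in V_\mu(B_{\mathfrak P})$, let $\nu(y)$ be the largest $n$ such that $y+\mu$ lifts to $E_{\mathfrak P}$ modulo $\mathfrak P^n$. For $m>0$, the cycles of [**6**] and [**16**] are

$$(1.1)\qquad Z(m,\mu)=\sum_{\mathfrak P}\Big(\sum_{y\in V_\mu(B_{\mathfrak P}),\ Q(y)=m}\nu(y)\Big)\mathfrak P .$$

The involution $y\mapsto-y$ shows that $Z(m,\mu)=Z(m,-\mu)$, and that the multiplicities are even if $2\mu=0$. Complex conjugation carries $E_{\mathfrak P}$ to $E_{\iota\mathfrak P}$ with the conjugate action of $\mathcal O$. Since $\bar\mu=-\mu$ in $A$, it fixes $Z(m,\mu)$.

On $V_\mu(B_\lambda)$ the form $Q$ is negative definite, and we put

$$\theta_{\lambda,\mu}=\sum_{y\in V_\mu(B_\lambda)}q^{-Q(y)}=\sum_{n\geq 0}r_\lambda(n,\mu)q^n .$$

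One has $V_\mu(B_{\lambda_0})=(-\mu+\mathcal O)\iota$. All ideals are locally principal, so every $\theta_\lambda$ has type $\rho$. Conjugate ideal classes give the same $\theta_\lambda$ and the same $\kappa_\lambda$. For $n>0$ define

$$(1.2)\qquad Z(-n,\mu)=\beta_1(4\pi nv)\sum_\lambda r_\lambda(n,\mu)\,\lambda,\qquad Z(0,0)=\sum_\lambda(\kappa_\lambda-\log v)\,\lambda .$$

The first definition follows [**15**], section 6. As for the second, Kronecker's limit formula

$$\frac{L'}{L}(1,\chi_D)=\gamma-\log(2\sqrt{|D|})-\frac1h\sum_\lambda\log\big(\operatorname{Im}(z_\lambda)|\eta(z_\lambda)|^4\big)$$

shows that, for prime $-D$, the degree of $Z(0,0)$ is the constant term of $\phi$, as required in [**15**], (6.20).

The forms $G_\lambda$ exist by [**4**], Theorem 3.7. Their coefficients can be made real by averaging with $\overline{G_\lambda(-\bar\tau)}$. Their expansions are

$$G_{\lambda,\mu}=\sum_{m\gg-\infty}a_\lambda(m,\mu)q^m-\delta_{\mu,0}\log v+\sum_{n>0}r_\lambda(n,\mu)\beta_1(4\pi nv)q^{-n}.$$

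So $X=\widehat\phi^{\,\flat}-\sum_\lambda[G_\lambda^\flat\lambda]$ is a formal Laurent series with coefficients in $\operatorname{Pic}_c(M)$ which do not depend on $v$.

More generally, consider a series $Y_\mu=\sum_{m\gg-\infty}Y(m,\mu)q^m$ with coefficients in an abelian group, where $\mu\in A/\pm$ and $m\equiv-|\mu|^2\bmod\mathbb Z$. For $f\in\mathcal M$, put

$$\{f,Y\}=\sum_{\mu\in A/\pm}\sum_mc_f(-m,\mu)\,Y(m,\mu).$$

The regularized product is

$$(f,\theta_\lambda)=\lim_{T\to\infty}\Big(\int_{\mathcal F_T}\sum_\mu f_\mu\bar\theta_{\lambda,\mu}\,\frac{du\,dv}{v}-c_f(0,0)\log T\Big),$$

where $\mathcal F_T$ is the standard fundamental domain cut off at height $T$.

**Lemma 1.1.** *For $f\in\mathcal M$, $\{f,X\}$ is the class of $Z^\flat(f)-\sum_\lambda\log U_\lambda(f)^2\cdot\lambda$.*

*Proof.* The integrand is $d(\sum_\mu f_\mu G_{\lambda,\mu}\,d\tau)$. By Stokes' theorem,

$$(f,\theta_\lambda)=-\sum_{\mu\in A}\sum_mc_f(-m,\mu)a_\lambda(m,\mu).$$

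So the coefficient of $\lambda$ in $\{f,X\}$ is $\frac12\big(c_f(0,0)\kappa_\lambda+(f,\theta_\lambda)\big)$. $\square$

## §2. Borcherds products at CM points.

Fix an integer $N\geq1$. Let $V$ be the space of rational $2\times2$ matrices of trace zero, with $Q(x)=\det(x)/N$. For $z$ in the upper half plane, let $x_z$ be the projection of $x$ to the negative plane spanned by the real and imaginary parts of $\left(\begin{smallmatrix}z&-z^2\\1&-z\end{smallmatrix}\right)$. For an even lattice $L\subset V$, let $L^\vee(z)$ be the set of nonzero $x\in L^\vee$ with $x_z=0$, and put

$$\Theta_\nu(\tau,z)=v\sum_{x\in\nu+L}q^{Q(x-x_z)}\,\bar q^{\,-Q(x_z)},\qquad\nu\in L^\vee/L .$$

Let $F$ be a weakly holomorphic form of weight $1/2$, of the type dual to $\Theta$, with integer coefficients. Write $c_x=c_F(-Q(x),x)$ for $x\in L^\vee$. For every $z$, define

$$\Phi(z,F)=\lim_{T\to\infty}\Big(\int_{\mathcal F_T}\sum_\nu F_\nu\Theta_\nu\,\frac{du\,dv}{v^2}-c(z)\log T\Big),\qquad c(z)=c_0+\sum_{x\in L^\vee(z)}c_x .$$

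We state Borcherds' theorem ([**2**], Theorem 13.3) for the quotient $g$ of his product by $\eta^{2c_0}$. That the multiplier has finite order is proved in the correction to [**3**]; see also [**13**], Theorem A.

(B1) The function $g$ is a meromorphic modular function, with a character of finite order, for the subgroup of $SL_2(\mathbb Z)$ which preserves $L$ and acts trivially on $L^\vee/L$. Its order at $z$ is $\sum_{x\in L^\vee(z)/\pm}c_x$.

(B2) Near $i\infty$, $g(z)=\mathbf e(n_0z)\prod_{i\geq1}(1-\zeta_i\,\mathbf e(n_iz))^{a_i}$. Here the $n_i$ are rational numbers with bounded denominator, positive for $i\ge1$, the $\zeta_i$ are roots of unity of bounded order, and $a_i\in\mathbb Z$.

(B3) Outside a discrete set,

$$\Phi(z,F)=-4\log|C\,g(z)|-c_0\,(\kappa(z)+\log N).$$

To describe $C$, let $\ell=\left(\begin{smallmatrix}0&l\\0&0\end{smallmatrix}\right)$, with $l>0$, be primitive in $L$, and let $(\ell,L)=d\,\mathbb Z$. Then

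$$C=l^{-c_0/2}\prod_{0<a<d}|1-\mathbf e(a/d)|^{c_F(0,a\ell/d)/2}.$$

Pairing $a$ with $d-a$ shows that $C\in\mathbb Q^{\rm ab}$.

Let $z_1$ be a CM point with $j_1=j(z_1)\neq0,1728$. Let $\delta$ be a sixth root of $j_1^4(j_1-1728)^3$, and put $t(z)=(j(z)-j_1)/\delta$. By (B1), the following limit is finite and nonzero:

$$(2.1)\qquad\beta=\lim_{z\to z_1}\ g(z)\prod_{x\in L^\vee(z_1)/\pm}\big(2\sqrt{-\det x}\;t(z)\big)^{-c_x}.$$

**Lemma 2.1.** *We have $\exp\big(-\frac14(\Phi(z_1,F)+c(z_1)\kappa(z_1))\big)=C\,N^{c(z_1)/4}\,|\beta|$.*

*Proof.* In the region $v\geq1$, a vector $x\in L^\vee(z_1)$ contributes $c_x\beta_1(4\pi|Q(x_z)|)$ to $\Phi(z,F)$ when $z\neq z_1$. At $z_1$ it contributes $c_x\log T$, which is removed by the regularization. The rest of the integral is continuous at $z_1$ (compare [**2**], Theorem 6.2). Since $\beta_1(s)=-\log s-\gamma+o(1)$,

$$\Phi(z_1,F)=\lim_{z\to z_1}\Big(\Phi(z,F)+\sum_{x\in L^\vee(z_1)}c_x\log\big(4\pi e^\gamma|Q(x_z)|\big)\Big).$$

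As $z\to z_1$, we have $|Q(x_z)|\sim Q(x)|z-z_1|^2/(\operatorname{Im}z_1)^2$. The identity

$$(2.2)\qquad\Big(\frac1{2\pi i}\frac{dj}{dz}\Big)^6=j^4(j-1728)^3\,\Delta$$

gives $|t(z)|\sim2\pi|\eta(z_1)|^4|z-z_1|$. Hence

$$4\pi e^\gamma|Q(x_z)|\sim N^{-1}e^{-\kappa(z_1)}\,|2\sqrt{-\det x}\;t(z)|^2 .$$

Now substitute (B3). $\square$

## §3. The factorization.

For odd $D$, the result of this section is essentially due to Ehlen [**11**], who also uses Heegner points of varying level. We give a proof for all $D$.

**Proposition 3.1.** *For $f\in\mathcal M$ there is an $n\geq1$ such that $U(f)^n$ lies in $H$, has divisor $nZ^\flat(f)$, and has absolute value $U_\lambda(f)^n$ at each $\lambda$.*

Let $N=\varpi\bar\varpi$ be a prime greater than $2|D|$, with $\varpi\in\mathcal O$. There are infinitely many such primes. Let $R_0(N)$ be the ring of integer matrices $x=\left(\begin{smallmatrix}a&b\\Nc&d\end{smallmatrix}\right)$. We take $L^\vee=R_0(N)/\mathbb Z$, embedded in $V$ by $x\mapsto x-\frac12\operatorname{tr}x$. Then $L^\vee/L=\mathbb Z/2N$ via $a-d$. For this lattice the group in (B1) is $\Gamma_0(N)$, and

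$$(3.1)\qquad C=1,\qquad g(z)=\mathbf e(n_0z)\prod_{n\geq1}(1-\mathbf e(nz))^{c_F(n^2/4N,\,n)-2c_0};$$

see also [**5**], Theorem 6.1.

Let $E$ be $E_\lambda$, or the special fibre of $E_{\mathfrak P}$ with $\mathfrak P\nmid N$, and let $B$ be the corresponding ring. Let $R\subset B$ be the subring preserving the cyclic group $E[\varpi]$. We claim that

$$(3.2)\qquad R=\{\,b+\bar\varpi y\mid b\in\mathfrak d^{-1},\ y\in V_\mu(B),\ \text{where }b\equiv\bar\varpi\mu\bmod\mathcal O\,\}.$$

Indeed, the $k$-linear part $b$ of $x\in B$ lies in $\mathfrak d^{-1}$, because $\operatorname{tr}(x\mathcal O)\subset\mathbb Z$. Away from $N$ the claim is then the definition of $V_\mu$. At $N$, the conjugate linear part $y'$ interchanges the two factors of the Tate module. It therefore preserves $E[\varpi]$ exactly when it kills it, that is, when $y'\varpi^{-1}=\bar\varpi^{-1}y'$ is integral at $N$.

The element $x=b+\bar\varpi y$ has two invariants. The first is

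$$Q(x-\tfrac12\operatorname{tr}x)=Q(y)+(\operatorname{Im}b)^2/N.$$

The second is its class in $\mathbb Z/2N$, which records $\operatorname{tr}x$ modulo $2$ and the difference of the eigenvalues on $E[\varpi]$ and $E[N]/E[\varpi]$. Up to an immaterial sign, it is the class $r(b)$ defined by $r(b)\equiv\operatorname{tr}b\bmod2$ and $r(b)\equiv b-\bar b\bmod\varpi$. Put

$$(3.3)\qquad(T_NF)_\mu=\sum_{\substack{b\in\mathfrak d^{-1}/\mathbb Z\\ b\equiv\bar\varpi\mu\bmod\mathcal O}}F_{r(b)}\;q^{(\operatorname{Im}b)^2/N}.$$

This is restriction to a sublattice followed by contraction with a unary theta series. So it commutes with the metaplectic slash operators and produces forms of weight one and type $\rho$. Choose $z_\lambda$ to represent the point $(E_\lambda,E_\lambda[\varpi])$ of $Y_0(N)$. By (3.2),

$$(3.4)\qquad\sum_\nu F_\nu\,\Theta_\nu(\tau,z_\lambda)=v\sum_\mu(T_NF)_\mu\,\bar\theta_{\lambda,\mu}.$$

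**Lemma 3.2.** *For $f\in\mathcal M$ there are $n\geq1$ and $F$ with integer coefficients such that $T_NF=nf$.*

*Proof.* We first show that the matrix of $T_N$ has rank $|A|$ at every $\tau$. Suppose that the numbers $a_\mu$ give a linear relation among its rows.

A class $b\in\mathfrak d^{-1}/\mathbb Z$ is determined by the integer $i=(b-\bar b)\sqrt D$ and by $\epsilon=\operatorname{tr}b\bmod2$. Knowing $r(b)$ is the same as knowing $\epsilon$ and $i\bmod N$. Put $a(i,\epsilon)=a_\mu$ if $b\equiv\bar\varpi\mu$, and put $a(i,\epsilon)=0$ if no $b$ has these invariants. This function has period $2|D|$ in $i$. Hence

$$\sum_ia(i,\epsilon)\,\mathbf e\Big(\frac{i^2\tau}{4N|D|}+is\Big)$$

is a theta function of degree $2|D|$ in $s\in\mathbb C/(\mathbb Z+\mathbb Z\tau/N)$. The relation says that it vanishes at the $N>2|D|$ points of $N^{-1}\mathbb Z/\mathbb Z$. So it is zero, and all $a_\mu$ vanish.

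The entries of $\eta^{-1}T_N$ and of $\eta^{-2}f$ lie in the affine ring of some modular curve. By the Nullstellensatz, $\eta^{-1}T_N$ has a right inverse over this ring. This gives a solution of $T_NF=f$ which is modular for a subgroup of finite index, and we average it over the full group. Since $T_N$ has rational coefficients, McGraw's theorem gives a solution with rational coefficients of bounded denominator. $\square$

*Proof of Proposition 3.1.* Take $F$ and $n$ as in the lemma. After multiplying both by an integer, $g$ is invariant under $\Gamma_0(N)$. By (3.1) and the $q$-expansion principle, $g$ is defined over $\mathbb Q$. For the same reason, its divisor on the smooth stack $\mathcal Y_0(N)$ over $\mathbb Z[1/N]$, whose fibres are irreducible, has no vertical component.

Let $\beta$ be the limit (2.1) at $z_{\lambda_0}$. Here $L^\vee(z_{\lambda_0})$ consists of the nonzero $b\in\mathcal O/\mathbb Z$, and $2\sqrt{-\det x}=\pm(b-\bar b)$. So $\beta^6\in H$, and $\lambda(\beta^6)$ is the same expression formed at $z_\lambda$. By (3.4) and Lemma 2.1,

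$$(3.5)\qquad U_\lambda(f)^{6n}=N^{3nc_f(0,0)/2}\,|\lambda(\beta^6)| .$$

Now let $\mathfrak P$ lie over $p\neq N$, and let $E$ and $R$ be as in (3.2). The deformation ring of $(E,E[\varpi])$ is $W(\bar{\mathbb F}_p)[[T]]$, and $E_{\mathfrak P}$ is given by a value $T_0\in W_{\mathfrak P}$.

For nonzero $x\in R/\mathbb Z$, the obstructions to lifting $x$ lie in the one dimensional space $H^1(E,\mathcal O_E)\otimes\operatorname{Lie}E$. So the locus where $x$ lifts is cut out by one equation $h_x(T)$. It is not divisible by $p$, since the generic elliptic curve in characteristic $p$ has endomorphism ring $\mathbb Z$.

Consider the stacks of triples consisting of a curve, a cyclic subgroup, and such an $x$ with given invariants. They are finite and unramified over $\mathcal Y_0(N)$, and by the above they define divisors without vertical components. The formula (B1) for the divisor of $g$ therefore holds over $\mathbb Z[1/N]$. This gives

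$$g=\text{unit}\cdot\prod_{0\neq x\in(R/\mathbb Z)/\pm}h_x(T)^{c_x},\qquad c_{b+\bar\varpi y}=c_F\big(-Q(y)-(\operatorname{Im}b)^2/N,\ r(b)\big).$$

We need three valuations.

(a) If $y\neq0$, then $\operatorname{ord}_{\mathfrak P}h_x(T_0)=\nu(y)$. This follows from the Serre–Tate theorem, since $x-\bar\varpi(y+\mu)\in\mathcal O$ and $\bar\varpi$ is an automorphism of the $p$-divisible group.

(b) If $y=0$, then $b\in\mathcal O$, $h_x(T_0)=0$, and $\operatorname{ord}_{\mathfrak P}h_x'(T_0)=\operatorname{ord}_{\mathfrak P}(b-\bar b)$. Indeed, the deformation $T=T_0+\varepsilon$ over the dual numbers is given by a generator $\xi$ of $H^1(E_{\mathfrak P},\mathcal O_{E_{\mathfrak P}})\otimes\operatorname{Lie}E_{\mathfrak P}$. The obstruction to lifting $x$ is $x_*\xi-x^*\xi=(b-\bar b)\xi$.

(c) The derivative $dt/dT$ is a unit at $T_0$. This follows from (2.2), since the Kodaira–Spencer map $\omega^2\to\Omega^1$ is an isomorphism over $\mathbb Z$ ([**14**], 10.13) and $\Delta$ vanishes nowhere.

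By (b) and (c), the terms with $y=0$ contribute nothing to the valuation of (2.1). By (a) and (3.3),

$$\operatorname{ord}_{\mathfrak P}\beta=\frac n2\sum_{\mu\in A}\ \sum_{0\neq y\in V_\mu(B_{\mathfrak P})}c_f(-Q(y),\mu)\,\nu(y)=n\operatorname{ord}_{\mathfrak P}Z^\flat(f).$$

By (3.5), $U(f)^{12n}=N^{3nc_f(0,0)}\beta^6\bar\beta^6$ lies in $H$. The divisor $Z^\flat(f)$ and the family $U_\lambda(f)$ are invariant under complex conjugation. So this element has the required absolute values, and the required valuations away from $N$. A second choice of $N$ gives the remaining valuations. $\square$

Formulas (3.1)–(3.4) also hold for $N=\varpi=1$. Take $F_r=\sum_{i\equiv r\,(2)}q^{i^2/4}$. Then $T_1F=\theta_{\lambda_0}$. Moreover $g=\mathbf e(n_0z)$, and this is $1$ because $|g|$ is invariant under $SL_2(\mathbb Z)$. So (B3) gives

$$(3.6)\qquad(\theta_\lambda,\theta_{\lambda_0})=(\theta_{\lambda_0},\theta_\lambda)=-\kappa_\lambda .$$

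## §4. Descent to the Hilbert class field.

**Proposition 4.1.** *For $f\in\mathcal M$, the number $U(f)$ lies in $k^{\rm ab}$.*

*Proof.* Take $N=1$, and identify $M_2(\mathbb Q)$ with the $\mathbb Q$-linear endomorphisms of $k=\mathbb Qz_0+\mathbb Q$. Then $V=\mathbb Q\sqrt D\oplus k\iota$, and $k\iota$ spans the negative plane at $z_0$. Let

$$L=\mathbb Z\cdot6\sqrt D\oplus\mathcal O\iota,\qquad m=Q(6\sqrt D)=36|D| .$$

Let

$$\vartheta(s)=\sum_{n\in\mathbb Z}(-1)^nq^{(n+1/2)^2/2}\,\mathbf e((n+\tfrac12)s).$$

The quotients $\vartheta(2s)^2/\vartheta(s)^2$ and $\vartheta(3s)/\vartheta(s)$ are weak Jacobi forms of weight $0$ and indices $3$ and $4$, with integer coefficients [**12**]. Their values at $s=0$ are $4$ and $3$. Choose integers $a,b$ with $4^{m/3}a+3^{m/4}b=1$. Then

$$J=a\Big(\frac{\vartheta(2s)}{\vartheta(s)}\Big)^{2m/3}+b\Big(\frac{\vartheta(3s)}{\vartheta(s)}\Big)^{m/4}$$

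has weight $0$, index $m$ and integer coefficients, and $J(\tau,0)=1$.

Let $(J_r)_{r\bmod2m}$ be the coefficients in its theta decomposition, and put $F_{(r,\mu)}=J_rf_\mu$. This is a form as in section 2, with integer coefficients, and

$$\sum_\nu F_\nu\,\Theta_\nu(\tau,z_0)=v\,J(\tau,0)\sum_\mu f_\mu\bar\theta_{\lambda_0,\mu}.$$

Lemma 2.1 at $z_0$ therefore gives $U(f)=C|\beta|$, with no power taken.

By (B1), $g$ is a modular function for a subgroup of finite index in $SL_2(\mathbb Z)$, and its poles in the upper half plane are CM points. For a suitable nonzero $P\in\mathbb Z[j]$ and a suitable $i$, the form $P\Delta^ig$ is holomorphic. By (B2), its coefficients are integers of a cyclotomic field.

The theorem of Calegari, Dimitrov and Tang ([**7**], Theorem 1.0.1 and its extension there to number fields) states that a modular form for a subgroup of finite index whose coefficients are integers of a number field is modular for a congruence subgroup. So $g$ is a congruence modular function with cyclotomic coefficients.

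By the theory of complex multiplication ([**19**], chapter 6), $z_0$ gives a $k^{\rm ab}$-rational point on every congruence modular curve. Hence, if $d$ is the order of $g$ at $z_0$,

$$\beta_0=\lim_{z\to z_0}g(z)\,(j(z)-j_0)^{-d}\in k^{\rm ab}.$$

Likewise $\delta\in k^{\rm ab}$, because $j^{1/3}$ and $(j-1728)^{1/2}$ are congruence functions. Since $\delta^6$ is real, $|\delta|\in k^{\rm ab}$. The numbers $|2\sqrt{-\det x}|$ are square roots of rationals, so it remains only to prove that $|\beta_0|\in k^{\rm ab}$.

Conjugation by $\iota$ preserves $L$, acts as $-1$ on $L^\vee/L$, and acts on the upper half plane by $z\mapsto D-\bar z$. So $\Phi(D-\bar z,F)=\Phi(z,F)$. By (B3), the meromorphic function $\overline{g(D-\bar z)}/g(z)$ has absolute value one, and so is constant. By (B2), the constant is the root of unity $\mathbf e(-n_0D)$. Letting $z\to z_0$, we see that $\bar\beta_0/\beta_0$ is a root of unity. Hence so is $|\beta_0|/\beta_0$. $\square$

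**Lemma 4.2.** *Suppose that $U\in k^{\rm ab}$, that $U^n\in H^\times$, and that the divisor of $U^n$ is divisible by $n$. Then $U^{w/2}$ is a root of unity times an element of $H$.*

*Proof.* The first step is standard. We may assume that $w\mid n$. Let $\Gamma=\operatorname{Gal}(k^{\rm ab}/H)$, and put $\zeta_\sigma=U^{\sigma-1}$ for $\sigma\in\Gamma$. This is an $n$th root of unity. Since $\Gamma$ is abelian, $\zeta_\sigma^{\sigma'-1}=\zeta_{\sigma'}^{\sigma-1}$.

Exactly $w$ of the $n$th roots of unity are fixed by $\Gamma$. So some $\sum b_i(\sigma_i-1)\in\mathbb Z[\Gamma]$ acts on all of them as the $w$th power. With $\zeta=\prod\zeta_{\sigma_i}^{b_i}$, we get $\zeta_\sigma^w=\zeta^{\sigma-1}$. Thus $\alpha=U^w/\zeta$ lies in $H$, and its divisor is divisible by $w$.

We must show that $\alpha$ is a square in $H$, up to a root of unity. Class field theory identifies $\Gamma$ with $\widehat{\mathcal O}^\times/\pm1$. Since $H/k$ is unramified, the local norms are surjective on each step of the unit filtrations. So the conductor of a Kummer character of $\Gamma$ can be computed by Hilbert symbols over $H$. Put $\Gamma_4=(\mathcal O/4)^\times/\pm1$. As $\alpha$ has even valuations, the character of $\sqrt\alpha\in k^{\rm ab}$ factors through $\Gamma_4$.

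*Case 1: $\sqrt{-1}\notin H$.* The group $\Gamma_4$ is cyclic of order $2$, $6$ or $4$, according as $D\equiv1$, $5$ or $0\bmod8$. Its only quadratic character is therefore that of $\sqrt{-1}$. So $\alpha$ or $-\alpha$ is a square.

*Case 2: $\sqrt{-1}\in H$.* Here $D=-4m$ with $m\equiv1\bmod4$, and $4\mid w$. The group $\Gamma_4$ has exponent $2$. Let $\epsilon$ be the quartic Kummer character of $\alpha^{1/4}\in k^{\rm ab}$. It is unramified outside $2$.

The image of $1+2\mathcal O$ in $\Gamma_4$ is generated by $1+2\sqrt{-m}$. This element has norm $5$ modulo $8$, so it sends $\mathbf e(1/8)$ to its negative. After multiplying $\alpha$ by $\sqrt{-1}$ if necessary, we may therefore assume that $\epsilon^2$ has conductor dividing $2$.

Let $\mathfrak P\mid2$, so that $2$ has valuation two in $H_{\mathfrak P}$. Locally, $\alpha$ is a fourth power times a unit $\alpha_1\in1+\mathfrak P$. If $\alpha_1\notin1+\mathfrak P^2$, then $\sqrt{\alpha_1}-1$ satisfies an Eisenstein equation of discriminant $4\alpha_1$, and $\epsilon^2$ would have conductor $4$. So $\alpha_1\in1+\mathfrak P^2$. Since the residue field is perfect, we can write $\alpha_1=\alpha_2^2(1-a)$, with $\alpha_2$ a unit and $a\in\mathfrak P^3$.

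Let $0\ne b\in\mathfrak P^4$. The extension generated by $\sqrt{1-b}$ is unramified, so the quartic symbol $(1-b,\alpha_2^2)$ is trivial. Also, $1-ab\in1+\mathfrak P^7$ is a fourth power. The relation $(x,1-x)=1$ for $x=(1-b)/(1-ab)$ therefore gives

$$1=(1-b,\,b(1-a))=(1-b,\,1-a).$$

Hence $(1-b,\alpha)=1$. So $\epsilon$ itself factors through $\Gamma_4$. Then $\epsilon^2=1$, and $\alpha$ is a square. $\square$

Propositions 3.1 and 4.1 and Lemma 4.2 prove Theorem 2, except for its last sentence. That sentence follows from the next result.

**Proposition 4.3.** *There is a holomorphic $f\in\mathcal M$ with $c_f(0,0)=0$ such that $U(f)^n\in H\mathbb Q^{\rm ab}$ only if $w/2$ divides $n$.*

*Proof.* As $D<-4$, the field $k$ is not contained in $\mathbb Q(\mathbf e(1/12))$. So there is a prime $N\equiv-1\bmod12$ which splits in $k$. Choose $z_1\in z_0+\mathbb Z$ so that $\mathbb ZN+\mathbb Zz_1$ is an ideal. Let $\lambda$ be the corresponding place, and put $f=\theta_\lambda-\theta_{\lambda_0}$. By (3.6),

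$$U(f)=N^{-1/2}\,|\eta(z_1/N)/\eta(z_1)|^2 .$$

Up to a factor in $\mathbb Q^{\rm ab}$, this is the value at $z_1$ of

$$g(z)=\eta(z/N)\,\eta((z-\operatorname{tr}z_1)/N)\,\eta(z)^{-2}.$$

The classical form $\eta(Nz)/\eta(z)^N$ has trivial multiplier on $\Gamma(N)$. The same then holds for its transforms $\eta((z-a)/N)/\eta(z)^N$. So $g$ transforms under $\Gamma(N)$ by $\psi^{N-1}=\psi^{-2}$, where $\psi$ is the character of $\eta^2$. The character $\psi^{-2}$ is the product of the sign character of $SL_2(\mathbb F_2)$ and a cubic character of $SL_2(\mathbb F_3)$. Each of these is nontrivial on the nontrivial unipotent elements.

Define an element $a\in\widehat{\mathcal O}^\times$ of norm one as follows. Put $a_3=(1+\sqrt D)/(1-\sqrt D)$ if $3\mid D$. Put $a_2=(2+\sqrt D)/(2-\sqrt D)$ if $D\equiv4\bmod8$. All other components are $1$. For each prime $p\mid w/2$, the element $a_p$ acts on $\mathcal O/p$ as a nontrivial unipotent.

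The Artin symbol of $a$ fixes $H\mathbb Q^{\rm ab}$. By Shimura's reciprocity law ([**19**], Theorem 6.31), it multiplies $g(z_1)$ by a primitive root of unity of order $w/2$. $\square$

## §5. Duality over $\mathbb Z$.

To pass from relations to modularity without losing torsion, we need a Sturm bound which does not depend on the order of the pole. It must hold at all primes, including those dividing $2D$.

**Lemma 5.1.** *There is an $n_1$ such that any $f\in\mathcal M\otimes\mathbb Q$ with $c_f(m,\mu)\in\mathbb Z$ for all $m\le n_1$ lies in $\mathcal M$.*

*Proof.* We shall construct $|A/\pm|$ symmetric weakly holomorphic forms $g_i$ of type $\bar\rho$ and odd weights with the following property. The matrix $(g^\flat_{i,\mu})$ has integer coefficients, and its determinant is nonzero modulo every prime.

This suffices. The sums $\sum_{\mu\in A/\pm}f_\mu g^\flat_{i,\mu}$ are weakly holomorphic forms of level one and fixed weights. If $n_1$ is large, their coefficients are integers up to the Sturm bound, and hence are all integers. If a prime $p$ divided the exact denominator $d$ of $f$, then $df$ modulo $p$ would be a nonzero vector in the kernel of the matrix.

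In a suitable basis, the norm form of $\mathcal O$ is $Q_0(s_1,s_2)+ms_2^2$. Here $Q_0=s_1^2$ and $m=|D|/4$ if $D$ is even, while $Q_0=s_1^2+s_1s_2+s_2^2$ and $m=(|D|-3)/4$ if $D$ is odd. In both cases $|A/\pm|=2m+2$.

Write $\zeta=\mathbf e(s)$ and $\zeta_i=\mathbf e(s_i)$. We use two weak Jacobi forms of index one:

$$\varphi(s)=\vartheta(s)^2/\eta^6=\zeta-2+\zeta^{-1}+O(q),\qquad E(s)=1+O(q).$$

The second is the theta function of $E_8$ restricted to the line through a root.

We also use two forms $\psi_0,\psi_1$ of index $Q_0$. If $D$ is even, they are $E(s_1)$ and $\varphi(s_1)$. If $D$ is odd, $\psi_0=1+O(q)$ is the theta function of $E_8$ restricted to $A_2$, and $\psi_1$ is the restriction to $s_1+s_2+s_3=0$ of

$$2\eta^{-9}\sum_{i=1}^3\zeta_i\frac{\partial}{\partial\zeta_i}\big(\vartheta(s_1)\vartheta(s_2)\vartheta(s_3)\big).$$

This is the weak Jacobi form of weight $-2$ for $A_2$ (cf. [**22**]). It has integer coefficients, vanishes at the origin, and begins with $6-\sum_i(\zeta_i+\zeta_i^{-1})$.

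The $2m+2$ products

$$\psi_a\,\varphi(s_2)^b\,E(s_2)^{m-b},\qquad a=0,1,\quad0\le b\le m,$$

have even weight and integer coefficients, and their index is the norm form. Their $q^0$-terms are linearly independent modulo every prime. To see this, look first at the coefficient of $\zeta_1$, and then at the degree in $\zeta_2$. Let $h^{a,b}=(h^{a,b}_\mu)$ be the coefficients in their theta decompositions. These are symmetric forms of type $\bar\rho$ with integer coefficients, and $\det(h^{a,b}_\mu)_{\mu\in A/\pm}$ is nonzero modulo every prime.

Let $t$ be the number of $\mu$ with $2\mu=0$. We claim that all but $t$ of the vectors $h^{a,b}$ have even components at these $\mu$.

If $D$ is odd, then $t=1$. Pairing $\mu$ with $-\mu$ shows that $h_0^{a,b}$ is congruent modulo $2$ to the value of the Jacobi form at the origin. This value is zero unless $a=b=0$.

If $D$ is even, then $t=4$, and $h^{a,b}$ is a tensor product of theta coefficients of index $1$ and of index $m$. For an even Jacobi form $J$ of index $i$ with integer coefficients, the same pairing gives

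$$J_0\equiv J(\tau,0),\qquad J_i\equiv q^{i/4}J(\tau,\tau/2)\pmod2 .$$

Both right sides are multiplicative in $J$. The first vanishes for $\varphi$. The second is even for $E$, whose component $E_1$ is the theta series of the nontrivial coset of $E_7$. This proves evenness for $0<b<m$, and hence the claim.

Now take for the $g_i$ the vectors $h^{a,b}$, with the $t$ exceptional ones doubled. Then the $g_i^\flat$ are integral. The determinant is unchanged, since $t$ rows have been doubled and $t$ columns halved. $\square$

**Proposition 5.2.** *Let $Y$ be a series as in section 1, with coefficients in an arbitrary abelian group $B$. Then $\{f,Y\}=0$ for all $f\in\mathcal M$ if and only if $Y$ is a finite sum $\sum g_i^\flat b_i$ with $g_i\in\mathcal M^*$ and $b_i\in B$.*

*Proof.* If $g\in\mathcal M^*$, then $\{f,g^\flat\}=0$ by the residue theorem.

Conversely, choose an integer $n\geq n_1$ such that $Y$ has no exponents below $-n$. Let $P$ be the free abelian group on the pairs $(m,\mu)$ with $\mu\in A/\pm$, $m\equiv|\mu|^2\bmod\mathbb Z$ and $m\le n$. Truncation maps $\mathcal M$ to $P$, and we let $K$ be the cokernel. Then $Y$ is an element of $\operatorname{Hom}(K,B)$. By Lemma 5.1, $K$ is torsion free.

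Borcherds' criterion ([**3**], Theorem 3.1) states that a complex power series is a holomorphic modular form of weight $l$ if it is orthogonal to all weakly holomorphic forms of weight $2-l$ and dual type. We apply it after multiplying by $\Delta^n$. It identifies $\operatorname{Hom}(K,\mathbb Q)$ with the space of $g^\flat$, where $g$ is a weakly holomorphic form of weight one and type $\bar\rho$, with rational coefficients and a pole of order at most $n$.

This space has a finite basis with integer coefficients. So $K$ embeds in some $\mathbb Z^d$, and is free of finite rank. Therefore $\operatorname{Hom}(K,B)=\operatorname{Hom}(K,\mathbb Z)\otimes B$, which is the assertion. $\square$

*Proof of Theorem 1.* By Proposition 5.2, (0.2) holds if and only if $n\{f,X\}=0$ for all $f\in\mathcal M$. If $w/2$ divides $n$, this follows from Lemma 1.1 and Theorem 2.

Conversely, let $f$ be as in Proposition 4.3. Suppose that $n$ times the divisor in Lemma 1.1 is the principal Arakelov divisor of $\alpha\in H^\times$. Then $\alpha^{w/2}/\alpha(f)^n$ has trivial Arakelov divisor, so it is a root of unity. Hence $U(f)^n\in H\mathbb Q^{\rm ab}$, and $w/2$ divides $n$. Since $c_f(0,0)=0$, the constant term of $\widehat\phi^{\,\flat}$ played no role. $\square$

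*Proof of Theorem 3.* Condition (i) says precisely that $rX=0$ for a suitable choice of the $G_\lambda$. It implies (ii), by Theorem 1 and by projection to $Cl(H)$.

Suppose that (ii) holds. Then $rX$ has coefficients in the subgroup $B$ of classes of archimedean divisors, and it is orthogonal to $\mathcal M$. By Proposition 5.2,

$$rX=\sum_ig_i^\flat\,\Big[\sum_\lambda b_{i,\lambda}\lambda\Big]$$

with $g_i\in\mathcal M^*$ and real numbers $b_{i,\lambda}$. Replacing $G_\lambda$ by $G_\lambda+r^{-1}\sum_ib_{i,\lambda}g_i$ makes $rX$ zero. $\square$

## §6. The case of prime discriminant.

In this section $-D$ is prime, so that $h$ is odd and $w=2$. Put $H^+=\mathbb Q(j_0)$, the fixed field of $\iota$ in $H$.

If $p$ does not split in $k$, the primes of $H$ above $p$ form a torsor under $Cl(k)$. Since $h$ is odd, exactly one of them is fixed by $\iota$. We call it $\mathfrak P_p$. If $p$ is inert, then $Z(p)$ is supported above $p$ and has degree $4\log p$, by [**15**], Theorem 3. It is also even and invariant under $\iota$. Therefore

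$$(6.1)\qquad\tfrac12Z(p)=\mathfrak P_p .$$

*Proof of Theorem 4.* (i) An $\iota$-invariant divisor is the sum of a divisor from $H^+$ and a multiple of $\mathfrak P_{|D|}$. The divisor of $\sqrt D$ contains $\mathfrak P_{|D|}$ exactly once. So the class of every invariant divisor, and in particular of $Z^\flat(m,\mu)$, lies in $Cl^+$.

Conversely, $H/H^+$ is ramified at $\mathfrak P_{|D|}$, so it is linearly disjoint from the Hilbert class field of $H^+$. By Chebotarev's theorem, every ideal class of $H^+$ contains infinitely many primes of degree one which are inert in $H$. Such a prime extends to some $\mathfrak P_p$ with $p$ inert in $k$. Now use (6.1).

(ii) By Theorem 2 and Proposition 5.2, there is a $g\in\mathcal M^*$ with

$$g^\flat_\mu\equiv\sum_{m>0}\chi(Z^\flat(m,\mu))\,q^m\pmod n .$$

The component $g_0^\flat$ is a weakly holomorphic form on $\Gamma_0(|D|)$ with character $\chi_D$ and integer coefficients. By the $q$-expansion principle, it is a section of $\omega$ on $Y_1(|D|)$ over $\mathbb Z[1/D]$. Up to roots of unity, its expansions at the cusps are $g_0^\flat$ and $D^{-1/2}\sum_{\mu\in A/\pm}g_\mu^\flat$. Modulo $n$, both have only positive exponents. So the reduction is a Katz cusp form.

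(iii) Let $g$ be a holomorphic form of weight one on some $\Gamma_1(N)$. We shall find infinitely many primes $p$ with $a_p(g)=0$ and $\chi(\frac12Z(p))\ne0$.

By Deligne and Serre [**9**], there are finitely many odd two dimensional Artin representations $\rho_i$ of $\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$, possibly reducible, with the following property. For almost all $p$, $a_p(g)$ is a fixed linear combination of the traces $\operatorname{tr}\rho_i(\mathrm{Frob}_p)$. Let $K$ be the compositum of $H$ and the fields cut out by the $\rho_i$. Let $H'$ be the maximal unramified abelian extension of $H$ of odd degree. We claim that $J=K\cap H'$ equals $H$.

By the classification of finite subgroups of $PGL_2(\mathbb C)$, there is for each $i$ a field $F_i\subset K$ of degree at most two such that the commutator subgroup of $\rho_i(\operatorname{Gal}(\bar{\mathbb Q}/F_i))$ has only $\mathbb Z/2$ and $A_5$ as composition factors. Let $F$ be the compositum of $k$ and the $F_i$. Let $K_0$ be the maximal abelian extension of $F$ in $K$; it contains $H$.

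The image of $\operatorname{Gal}(K/K_0)$ under each $\rho_i$ is normal in that commutator subgroup. So $\operatorname{Gal}(K/K_0)$ has only the same two composition factors, and it has no nontrivial abelian quotient of odd order. Hence $J\subset K_0$. As $[J:k]$ is odd, $\operatorname{Gal}(J/k)=\operatorname{Gal}(JF/F)$, and this group is abelian. Since $J/k$ is unramified, $J=H$.

Choose a class $x\in Cl^+$ of odd order with $\chi(x)\neq0$. Let $\sigma\in\operatorname{Gal}(KH'/K)=\operatorname{Gal}(H'/H)$ be its Artin symbol. It commutes with $\iota$, because $x$ is invariant. There are infinitely many $p$ which have $\sigma\iota$ as a Frobenius element in $KH'$. For almost all of them, $a_p(g)=0$, since $\operatorname{tr}\rho_i(\iota)=0$. On the other hand, $p$ is inert in $k$, and the Artin symbol of $\mathfrak P_p$ in $H'/H$ is $(\sigma\iota)^2=\sigma^2$. By (6.1), $\chi(\frac12Z(p))=2\chi(x)\neq0$. $\square$

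**Remark.** A character as in (iii) exists whenever the $\ell$-part of $Cl(k)$ is not cyclic for some prime $\ell$. Let $\Gamma$ be the Galois group of the maximal unramified $\ell$-extension of $k$. It needs no more relations than generators [**18**], so it is not abelian. Then $[\Gamma,\Gamma]/[\Gamma,[\Gamma,\Gamma]]$ is a nonzero quotient both of $Cl(H)$ and of $\wedge^2Cl(k)$. The second description shows that $\iota$ acts trivially on it. So $\ell$ divides the order of $Cl^+$, and the special cycles give a nonliftable cusp form modulo $\ell$ of level $|D|$. An example is $D=-3299$, $\ell=3$.

We have treated the moduli problem of [**15**], section 5, for every $k$. We have not treated its variants with level structure or with lattices in other genera, since the proof of Proposition 4.1 uses the reflection $\iota$ of the lattice $\mathcal O$.

## References

[**1**] F. Andreatta, E. Goren, B. Howard and K. Madapusi Pera, *Faltings heights of abelian varieties with complex multiplication*, Ann. of Math. 187 (2018).

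[**2**] R. Borcherds, *Automorphic forms with singularities on Grassmannians*, Invent. Math. 132 (1998).

[**3**] R. Borcherds, *The Gross–Kohnen–Zagier theorem in higher dimensions*, Duke Math. J. 97 (1999); correction, ibid. 105 (2000).

[**4**] J. H. Bruinier and J. Funke, *On two geometric theta lifts*, Duke Math. J. 125 (2004).

[**5**] J. H. Bruinier and K. Ono, *Heegner divisors, L-functions and harmonic weak Maass forms*, Ann. of Math. 172 (2010).

[**6**] J. H. Bruinier and T. Yang, *Faltings heights of CM cycles and derivatives of L-functions*, Invent. Math. 177 (2009).

[**7**] F. Calegari, V. Dimitrov and Y. Tang, *The unbounded denominators conjecture*, J. Amer. Math. Soc. 38 (2025).

[**8**] F. Calegari and D. Geraghty, *Modularity lifting beyond the Taylor–Wiles method*, Invent. Math. 211 (2018).

[**9**] P. Deligne and J.-P. Serre, *Formes modulaires de poids 1*, Ann. Sci. École Norm. Sup. 7 (1974).

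[**10**] W. Duke and Y. Li, *Harmonic Maass forms of weight 1*, Duke Math. J. 164 (2015).

[**11**] S. Ehlen, *CM values of regularized theta lifts and harmonic weak Maaß forms of weight 1*, Duke Math. J. 166 (2017).

[**12**] V. Gritsenko, *Elliptic genus of Calabi–Yau manifolds and Jacobi and Siegel modular forms*, St. Petersburg Math. J. 11 (2000).

[**13**] B. Howard and K. Madapusi Pera, *Arithmetic of Borcherds products*, Astérisque 421 (2020).

[**14**] N. Katz and B. Mazur, *Arithmetic moduli of elliptic curves*, Princeton University Press, 1985.

[**15**] S. Kudla, M. Rapoport and T. Yang, *A peculiar modular form of weight one*, arXiv:math/9808143; published as *On the derivative of an Eisenstein series of weight one*, Internat. Math. Res. Notices (1999).

[**16**] S. Kudla and T. Yang, *On the pullback of an arithmetic theta function*, Manuscripta Math. 140 (2013).

[**17**] W. McGraw, *The rationality of vector valued modular forms associated with the Weil representation*, Math. Ann. 326 (2003).

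[**18**] I. Shafarevich, *Extensions with given points of ramification*, Publ. Math. IHÉS 18 (1963).

[**19**] G. Shimura, *Introduction to the arithmetic theory of automorphic functions*, Princeton University Press, 1971.

[**20**] H. Stark, *L-functions at s = 1, IV*, Adv. Math. 35 (1980).

[**21**] M. Viazovska, *Petersson inner products of weight one modular forms*, arXiv:1211.4715.

[**22**] K. Wirthmüller, *Root systems and Jacobi forms*, Compositio Math. 82 (1992).
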